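\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}
\newcommand{\ket}[1]{\ensuremath{| #1 \rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1 |}}
\newcommand{\aver}[1]{\ensuremath{\langle #1 \rangle}}

\title{Fast atoms in two-component Bose gases: a universal doublet and linear entanglement growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study an atom added with large momentum to a one-dimensional mixture of two bosonic species. The two-peak structure of the spectral function, known as a low-energy signature of spin-charge separation, survives far above the Luttinger liquid regime and becomes universal again. At arbitrary interaction strength, the line shape at large momentum is the analytic continuation of a resolvent of the Ohmic spin-boson model. The ratio of width to splitting is $\tan[\pi/(4K_s-2)]$, where $K_s>1$ is the spin Luttinger parameter. The splitting falls with the velocity of the atom as $v^{-1/(2K_s-1)}$, with a prefactor that we give in closed form. At weak coupling the width is due to an alternating emission of backward and forward spin phonons. This radiation makes the entanglement entropy of the Bose-Hubbard chain grow linearly after the insertion of a single atom, at the rate $nU_{12}(U-U_{12})/2v$. The growth lasts for a parametrically long time and adds an entropy of order $(J/U)^{3/2}$. Removing an atom produces no such term. The asymmetry between the two operations, first noticed in short simulations, thus persists at long times, where insertion escapes the logarithmic law for local quenches.
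\end{abstract}
\maketitle

\section{Introduction}

Ultracold gases allow one to ask a simple question about a correlated liquid: what becomes of one extra particle? In one dimension, a liquid with two components answers by splitting the particle into a density (``charge'') wave and a composition (``spin'') wave \cite{Giamarchi}. Kleine \etal \cite{Kleine} demonstrated this for bosons with the density-matrix renormalization group (DMRG). Their spectral function of the two-component Bose-Hubbard chain shows two peaks. They also observed that the entanglement entropy rises quickly when an atom is inserted and hardly changes when one is removed, and they left this difference as an open problem.

Much has been learned about both questions. Luttinger liquid theory gives the spectral function at small momenta \cite{Iucci}. Its nonlinear extension gives the singularities at spectral thresholds \cite{Imambekov,Essler}, which are known in detail for bosons with spin-independent interactions \cite{Zvonarev,Matveev,Kamenev}. Decay rates have been calculated for density phonons in condensate mixtures \cite{Recati} and for quasiparticles in a single-component gas \cite{Tan,Ristivojevic}. To our knowledge, the fate of the two main peaks at large momentum has not been determined beyond the Bogoliubov approximation, in which they have zero width.

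For the entanglement, the established picture is that a local quench in a critical chain gives logarithmic growth \cite{Calabrese,Eisler}, and that a local operator can add as little as a constant \cite{Nozaki}. Linear growth has been found for a defect dragged through the system \cite{DeLuca}, but there an external agent supplies energy continuously. On this basis one would regard the rise seen in \cite{Kleine} as a short transient.

In this paper we treat both questions by following an atom that moves much faster than sound. Its species label is a two-level system, coupled by exchange to the relative phase of the two components. We first obtain its spectral function at arbitrary interaction strength. It is a doublet whose splitting $\Omega$ and width $\gamma$ obey
\begin{equation}
\frac{\gamma}{\Omega}=\tan\frac{\pi}{4K_s-2},\qquad \Omega\propto v^{-1/(2K_s-1)} .
\label{main1}
\end{equation}
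The derivation maps the problem onto the spin-boson model, continued to imaginary tunnelling amplitude. The same tangent appears as the inverse quality factor of that model in the work of Lesage and Saleur \cite{Lesage}. A different connection to Kondo physics, for a slow impurity among fermions, was found by Lamacraft \cite{Lamacraft}.

We then turn to real time, at weak coupling. The atom decays from the upper peak to the lower one and is excited back again, each time by emitting a spin phonon. The upward step is the anomalous Doppler effect of Ginzburg and Frank \cite{Ginzburg}, which was proposed for laser-dressed impurities in condensates in \cite{Marino}. In a mixture it occurs for the atoms of the gas themselves, with no drive. We show that it raises the entanglement entropy between the two halves of the chain by
\begin{equation}
\Delta S(t)\simeq \frac{n\,U_{12}(U-U_{12})}{2v}\;t ,
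\label{main2}
\end{equation}
up to times of order $J^{-1}(J/U)^{7/2}$. The atom of velocity $v$ pays for this growth out of its own kinetic energy.

The treatment is analytical throughout. The reduction of the lattice model uses bosonization, the eikonal approximation and, for \eref{main2}, the golden rule. We identify the small parameters and estimate the terms that are dropped. These are controlled asymptotic derivations and not mathematical theorems about the lattice Hamiltonian. The resulting effective problems are solved exactly.

\section{Model}

We consider the two-component Bose-Hubbard chain
\begin{equation}
H=\sum_{k,\nu}\epsilon_k\, b^\dagger_{k\nu}b_{k\nu}
+\frac12\sum_{j}\sum_{\nu,\mu}U_{\nu\mu}\,b^\dagger_{j\nu}b^\dagger_{j\mu}b_{j\mu}b_{j\nu},
\label{H}
\end{equation}
with $\epsilon_k=2J(1-\cos k)$ and species labels $\nu,\mu=1,2$. We set $\hbar$ and the lattice spacing to one and take the chain to be infinite. Except in section \ref{sec:exp}, $U_{11}=U_{22}=U$, $0<U_{12}<U$, and each species has filling $n\lesssim1$. The ground state $\ket0$ is a two-component Luttinger liquid with sound velocities $v_c$ and $v_s$. The continuum gas of atoms with mass $M$ is obtained by replacing $\epsilon_k$ with $k^2/2M$.

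An atom with momentum $k>0$ has velocity $v=\rmd\epsilon_k/\rmd k$, which equals $2J\sin k$ on the lattice. Negative momenta follow by reflection.

\section{Approximations}
\label{sec:approx}

\paragraph{Bosonization}
Only the relative phase $\Theta=\theta_1-\theta_2$ of the two components will be needed. At long distances it is a free field \cite{Giamarchi},
\begin{equation}
\Theta(x,t)=\int\rmd q\,\sqrt{\frac{\alpha}{|q|}}\left(a_q\,\rme^{\rmi(qx-v_s|q|t)}+{\rm h.c.}\right),
\qquad \alpha=\frac1{2K_s},
\label{theta}
\end{equation}
where $a_q^\dagger$ creates a spin phonon and $[a_q,a^\dagger_{q'}]=\delta(q-q')$. We assume $K_s>1$, that is $\alpha<1/2$. This is the range found for repulsive mixtures \cite{Kleine}, and in it the cosine term of the spin Hamiltonian is irrelevant.

The operator that changes the species of an atom becomes $b_2^\dagger b_1\simeq B\,V_+$, with $V_\pm\propto\rme^{\pm\rmi\Theta}$. The normalization is fixed by
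\begin{equation}
\Big\langle\prod_i V_{e_i}(x_i,t_i)\Big\rangle
=\prod_{i<j}\left[(x_i-x_j)^2-v_s^2(t_i-t_j)^2\right]^{\alpha e_ie_j},
\label{vertex}
\end{equation}
for spacelike separations and charges $e_i=\pm1$ that sum to zero. Thus $K_s$ and $B$ are both read off from one static correlation function,
\begin{equation}
\aver{b^\dagger_{x,2}b_{x,1}\;b^\dagger_{0,1}b_{0,2}}\simeq B^2|x|^{-1/K_s},\qquad |x|\gg\ell .
\label{static}
\end{equation}
Here $\ell$ is the length beyond which bosonization applies. At weak coupling it is the healing length $\xi\sim J/v_s$, and
\begin{equation}
v_{c,s}=\sqrt{2Jn(U\pm U_{12})},\qquad K_s=\frac{2\pi Jn}{v_s},\qquad b_2^\dagger b_1\simeq n\,\rme^{\rmi\Theta}.
\label{weak}
\end{equation}

\paragraph{Fast atom}
Let $k$ lie far outside the momentum distribution of the gas. We write $b_\nu=\psi_\nu+f_\nu$, where $f_\nu$ contains the momenta near $k$. In one dimension two colliding atoms can only keep or exchange their momenta. Both possibilities are contained in the part of the interaction with one $f^\dagger$ and one $f$,
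\begin{equation}
\sum_j\sum_{\nu,\mu}U_{\nu\mu}\left(f^\dagger_{j\nu}f_{j\nu}\,\psi^\dagger_{j\mu}\psi_{j\mu}
+f^\dagger_{j\nu}f_{j\mu}\,\psi^\dagger_{j\mu}\psi_{j\nu}\right).
\end{equation}
A single fast atom at position $x$ therefore feels a potential that is a matrix in its species label,
\begin{equation}
h(x)=\left(\begin{array}{cc}
2U\hat n_1+U_{12}\hat n_2 & U_{12}\,\psi_2^\dagger\psi_1\\
U_{12}\,\psi_1^\dagger\psi_2 & 2U\hat n_2+U_{12}\hat n_1
\end{array}\right).
\label{h}
\end{equation}
After the dispersion is linearized around $k$, the atom follows the line $x=vt$. The mean of the diagonal entries shifts its energy to
\begin{equation}
E_k=\epsilon_k+(2U+U_{12})\,n .
\end{equation}
In the interaction picture of the gas, what remains is
\begin{equation}
H_{\rm eff}(t)=U_{12}B\left[\sigma^+V_+(vt,t)+\sigma^-V_-(vt,t)\right],
\label{Heff}
\end{equation}
with Pauli matrices acting on the label of the atom. Since $v>v_s$, the field operators at different points of the trajectory commute.

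\paragraph{Range of validity}
Equation \eref{Heff} will generate a single frequency scale $\Omega$. The atom thus probes the gas at wave numbers of order $\Omega/v$, which are small precisely because it is fast. Four effects have been dropped.
\begin{enumerate}
\item Higher Born terms in a collision are of relative order $U/v$.
\item The fluctuating densities in \eref{h} are gradients of bosonic fields. Along the trajectory they integrate to $U/v$ times these fields, and they change the exponent $\alpha$ by an amount of order $K_sU^2/v^2$.
\item The curvature of $\epsilon_k$ gives a recoil energy of order $J(\Omega/v)^2$.
\item Equation \eref{vertex} fails for two species flips closer than $\ell$. Such a pair has the weight $(U_{12}B)^2\int_0^{\ell/v}(vt)^{-2\alpha}\rmd t$ per unit time, which by \eref{edge} below is of order $\Omega\,(\Omega\ell/v)^{1-2\alpha}$.
\end{enumerate}
All four are negligible if
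\begin{equation}
v\gg v_c,\,v_s,\qquad v\gg K_sU,\qquad v\gg\Omega\ell .
\label{cond}
\end{equation}
In the continuum these conditions hold for $k\to\infty$ at any fixed interaction strength. On the lattice they hold for $U\ll J$ at fixed $U_{12}/U$ and fixed $0<k<\pi$. The ratio $U/Jn$, which measures the strength of correlations in the gas, may be arbitrary.

\section{Spectral functions}

The spectral function for adding an atom is $A(k,\omega)=-\pi^{-1}{\rm Im}\,G(k,\omega)$, where $G(k,t)=-\rmi\bra0b_{k,1}(t)\,b^\dagger_{k,1}\ket0$ for $t>0$. We write $G(k,t)=-\rmi\,\rme^{-\rmi E_kt}g(t)$. Then $g(t)$ is the amplitude that the evolution under \eref{Heff} leaves the atom in species 1 and the gas in its ground state.

In the expansion of $g$ in powers of $H_{\rm eff}$, the operators $\sigma^+$ and $\sigma^-$ must alternate. Using \eref{vertex} with $v\gg v_s$, we find
\begin{eqnarray}
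g(t)&=&\sum_{m\ge0}(-w^2)^m\int_{0<t_1<\dots<t_{2m}<t}\rmd^{2m}t\;\prod_{i<j}(t_j-t_i)^{2\alpha(-1)^{j-i}}\nonumber\\
&=&\sum_{m\ge0}(-1)^m c_m\,t^{pm},
\label{series}
\end{eqnarray}
where
\begin{equation}
w=U_{12}B\,v^{-\alpha},\qquad p=2(1-\alpha).
\end{equation}
The coefficients $c_m$ are positive, and they are finite because $\alpha<1/2$. The only scale in the problem is $w^{1/(1-\alpha)}$. The line shape therefore depends on the gas only through this scale and through $K_s$.

Without its alternating signs, \eref{series} is the Anderson-Yuval expansion \cite{Anderson,Leggett} of a return amplitude in imaginary time. It belongs to the unbiased Ohmic spin-boson model with coupling $\alpha$, in the scaling limit, with the spin initially up and the bath relaxed around it. Hence
\begin{equation}
Z(\tau)\equiv\sum_{m\ge0}c_m\tau^{pm}=\int\rho(\rmd E)\,\rme^{-E\tau},
\label{Z}
\end{equation}
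where $\rho$ is the spectral measure of that initial state. It is a probability measure, and we call the lower edge of its support $-\mathcal E$.

The quantity $\mathcal E$ is the pressure of the Coulomb gas in \eref{Z}, which is known from the Bethe ansatz. For this gas on a circle of length $2\pi$, equations (62) and (67) of \cite{BLZ} give $\ln Z\simeq2\pi\mathcal E$ at large $w$, with
\begin{equation}
\mathcal E=\frac{\Gamma\big(\frac{1-\zeta}{2}\big)}{\sqrt\pi\;\Gamma\big(1-\frac\zeta2\big)}
\,\big[\Gamma(1-\alpha)\,w\big]^{1+\zeta},
\qquad \zeta=\frac{\alpha}{1-\alpha}=\frac1{2K_s-1}.
\label{edge}
\end{equation}

The signs can be restored by a rotation in the complex plane. For real $z>\mathcal E$, the Laplace transform of \eref{Z} is
\begin{equation}
R(z)=\int\frac{\rho(\rmd E)}{z+E}=\sum_{m\ge0}c_m\,\Gamma(pm+1)\,z^{-pm-1}.
\label{R}
\end{equation}
All terms are positive, so the series converges absolutely for $|z|>\mathcal E$. By analyticity, it equals the integral for all such $z$ with $|\arg z|<\pi$.

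Put $\varphi=\pi/p$. The condition $0<\alpha<1/2$ is equivalent to $\pi/2<\varphi<\pi$, so \eref{R} may be evaluated at $\rme^{\rmi\varphi}z$. This multiplies the $m$th term by $(-1)^m\rme^{-\rmi\varphi}$. Comparison with \eref{series} gives
\begin{equation}
\int_0^\infty\rmd t\;\rme^{-zt}g(t)=\rme^{\rmi\varphi}R\big(\rme^{\rmi\varphi}z\big)
\end{equation}
for large real $z$. Since $R$ is analytic in the upper half plane, this identity continues the transform to the whole sector $-\varphi<\arg z<\pi-\varphi$. The sector contains the negative imaginary axis.

We may therefore set $z=-\rmi\delta$, with the detuning $\delta=\omega-E_k>0$, and obtain
\begin{equation}
G(k,\omega)=\int\frac{\rho(\rmd E)}{\delta+E\,\rme^{-\rmi\vartheta}},
\qquad \vartheta=\varphi-\frac\pi2=\frac{\pi}{4K_s-2}.
\label{G}
\end{equation}
Because $g$ is real, $A$ is even in $\delta$. The full line shape is
\begin{equation}
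A(k,\omega)=\frac1\pi\int\rho(\rmd E)\,
\frac{-E\sin\vartheta}{\delta^2+2E|\delta|\cos\vartheta+E^2}.
\label{A}
\end{equation}

Equation \eref{G} shows that $G$ has no singularity within an angle $\vartheta$ of the positive real axis, and that the edge of $\rho$ produces one at $\delta=\mathcal E\rme^{-\rmi\vartheta}$. The spin-boson spectrum is a single gapless continuum, so this is its only threshold. Together with its mirror image it forms the doublet
\begin{equation}
\omega_\pm=E_k\pm\frac\Omega2-\rmi\frac\gamma2,\qquad
\Omega=2\mathcal E\cos\vartheta,\qquad \gamma=2\mathcal E\sin\vartheta .
\label{doublet}
\end{equation}
Equations \eref{edge} and \eref{doublet} give the splitting and the width in terms of the static correlation function \eref{static}. As $w^{1+\zeta}\propto v^{-\zeta}$, they imply \eref{main1}.

The nature of the singularities follows from the orthogonality catastrophe. A complete flip of the spin displaces the bath and costs a factor $\tau^{-2\alpha}$. The spin-boson ground state has $\aver{\sigma^z}=0$ and lies at half this displacement, so $Z\propto\tau^{-\alpha/2}\rme^{\mathcal E\tau}$. The peaks are therefore branch points, $G\propto(\omega-\omega_\pm)^{\alpha/2-1}$.

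The width is smaller than the splitting exactly when $K_s>3/2$, and $\Omega/\gamma$ vanishes as $K_s\to1$. In the opposite limit of weak coupling, $\mathcal E\to U_{12}n$, and \eref{weak} gives
\begin{equation}
\Omega=2U_{12}n,\qquad \gamma=\frac{\pi\Omega}{4K_s}=\frac{U_{12}\,v_s}{4J}.
\label{rate}
\end{equation}
The peaks then sit at the large-momentum ends of the Bogoliubov charge and spin branches. They acquire equal widths, which to leading order do not depend on $k$. In the appendix we recover \eref{rate} directly from \eref{H}.

\section{Single-particle excitations in real time}
\label{sec:rad}

From here on we work at weak coupling. We keep $n$ and $U_{12}/U\in(0,1)$ fixed and let $\lambda=\sqrt{U/J}\to0$. In units of $J$,
\begin{equation}
v_s\sim\alpha\sim\xi^{-1}\sim\lambda,\qquad \Omega\sim\lambda^2,\qquad\gamma\sim\lambda^3 .
\end{equation}

We rotate the label of the atom by $\exp(\rmi\sigma^z\Theta/2)$, so that it is measured relative to the local phase. Equation \eref{Heff} becomes
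\begin{equation}
H_{\rm eff}=\frac\Omega2\,\sigma^x+\frac12\,\sigma^z\,\frac{\rmd}{\rmd t}\Theta(vt,t).
\label{rot}
\end{equation}
The first term has an upper (charge) level $\ket c$ and a lower (spin) level $\ket s$, given by $(\ket1\pm\ket2)/\sqrt2$. The second term drives transitions between them.

By \eref{theta}, the atom sees a phonon at the frequency $\tilde\omega_q=v_s|q|-vq$. This is positive for $q<0$ and negative for $q>0$. Both transitions can therefore proceed by emission:
\begin{equation}
c\to s:\quad q=-\frac{\Omega}{v+v_s},\qquad\qquad
s\to c:\quad q=\frac{\Omega}{v-v_s}.
\label{q}
\end{equation}
Their rates are
\begin{equation}
2\pi\int\rmd q\;\frac{\alpha}{|q|}\,\frac{\tilde\omega_q^2}{4}\;\delta(\tilde\omega_q\mp\Omega)
=\frac{\pi\alpha\Omega}{2}=\gamma ,
\end{equation}
in agreement with \eref{rate}. The atom has no stable level. It flips at the rate $\gamma$ and emits backward and forward phonons in strict alternation.

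Since $\gamma/\Omega\sim\lambda$, the rotating-wave and Markov approximations apply. The two narrow bands around the wave numbers \eref{q} act as independent white-noise fields $l(t)$ and $r(t)$, initially in their vacuum \cite{Gardiner}:
\begin{equation}
H_{\rm rad}(t)=\sqrt\gamma\,\Big[\ket s\bra c\;l^\dagger(t)+\ket c\bra s\;r^\dagger(t)+{\rm h.c.}\Big].
\label{rad}
\end{equation}

Each flip costs the energy $v_s\Omega/v\sim\lambda^3$, so an atom with kinetic energy of order $J$ can afford of order $\lambda^{-3}$ flips. There are $\gamma/v$ flips per unit length, which gives $\rmd\epsilon_k/\rmd x=-\gamma v_s\Omega/v^2$. Below we need the atom only over a distance of order $v_st$. Over the distance $v_st$ its momentum falls from $k$ to $k'$, where
\begin{equation}
\int_{k'}^{k}\sin^3\!\kappa\;\rmd\kappa=\frac{t}{t_*},\qquad
t_*=\frac{8J^3}{\gamma v_s^2\Omega}\sim\lambda^{-7}.
\label{slow}
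\end{equation}
The velocity may be treated as constant when $t\ll t_*\sin^4k$.

Other processes do not compete in this window.
\begin{enumerate}
\item Two-phonon emission and the coupling to the densities are of relative order $\lambda$ per flip. The emitter forgets its state after a time $1/\gamma$, so they give small relative corrections to any production rate.
\item Three-body collisions of the fast atom have an amplitude of order $U^2/J$ and a rate of order $\lambda^8$. The relevant part of the flight lasts only $v_st/v\ll\lambda^{-6}$.
\item Two counter-propagating spin phonons can merge into a charge phonon only if the ratio of their wave numbers is $(v_c-v_s)/(v_c+v_s)$. The two trains \eref{q} have nearly equal $|q|$ and are off resonance.
\item The emitted phonons have $|q|\xi\sim\lambda$. At cubic order they are stable, being on the slower branch and far below $1/\xi$. The quartic decay, with a rate of order $\lambda^4(q\xi)^7$ as in a single-component gas \cite{Ristivojevic}, is much too slow.
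\end{enumerate}
Dispersion and interactions within one train act as a unitary transformation on that train. They do not affect its entanglement with the rest of the system.

\section{Experimental constraints: unequal interactions, traps and temperature}
\label{sec:exp}

Real mixtures have $U_{11}\ne U_{22}$. At weak coupling, after the chemical potentials are subtracted, the matrix \eref{h} has diagonal entries $U_{\nu\nu}n_\nu$ and off-diagonal entries $U_{12}\sqrt{n_1n_2}\,\rme^{\pm\rmi\Theta}$. The rotation that led to \eref{rot} now gives
\begin{equation}
\Omega^2=(U_{11}n_1-U_{22}n_2)^2+4U_{12}^2n_1n_2,\qquad
\sin\chi=\frac{2U_{12}\sqrt{n_1n_2}}{\Omega},
\end{equation}
where $\sin\chi$ is the matrix element of $\sigma^z$ between the two levels. The flip rate is $\gamma=\frac\pi2\alpha\,\Omega\sin^2\chi$, with $2\alpha$ still the exponent of the correlation function \eref{static}. For equal densities and the $^{87}$Rb ratios $U_{11}:U_{22}:U_{12}=2.983:2.712:2.377$ of \cite{Kleine}, one finds $\sin^2\chi\approx0.997$. A mismatch of this size leaves the doublet and the radiation essentially intact.

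In a trap the formulae hold locally, provided that the density and the velocity vary little over the flight length $v/\gamma$. Temperature is a more serious restriction. The emission is spontaneous only if $k_BT$ is below the phonon energy $v_s\Omega/v$.

The simulations of \cite{Kleine} use $U=3J$, where the conditions \eref{cond} are not met, and their insertion and removal data cover only a few hopping times. We therefore do not claim to reproduce those curves. Our results concern the asymptotic regimes specified above.

\section{Entropy of entanglement}

We insert or remove an atom at the origin. Let $\Delta S(t)$ be the von Neumann entropy of the half chain $x<0$, minus its ground-state value. Natural logarithms are used.

\paragraph{Atom on a given trajectory}
A backward phonon emitted at time $t'$ is found at $x=vt'-v_s(t-t')$. At time $t$ the left half therefore contains exactly the backward phonons emitted before
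\begin{equation}
T=\frac{v_s\,t}{v+v_s}.
\label{T}
\end{equation}
Their wavelength is much shorter than their spacing $v/\gamma$. Apart from the packet that straddles the cut, they occupy modes localized on one side, and their entropy adds to that of the ground state \cite{Castro}. The coherent displacements of the phase fields that accompany the insertion factorize into unitary operators on the two halves and add nothing. We thus need the entropy $S_l(T)$ of the field $l$ on $[0,T]$ in the model \eref{rad}.

Let $\rho_c$, $\rho_s$, $\rho_1$ and $\rho_2$ be the states of this field for the corresponding initial states of the atom. They satisfy
\begin{equation}
\bar\rho\equiv\case12(\rho_c+\rho_s)=\case12(\rho_1+\rho_2).
\end{equation}
The operator $(-1)^{N_l+N_r}\sigma^x$, where $N_l$ and $N_r$ count the phonons, commutes with \eref{rad} and maps $\ket1$ to $\ket2$. Hence $\rho_1$ and $\rho_2$ are unitarily equivalent, and
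\begin{equation}
S(\bar\rho)-\ln2\le S_l(T)\le S(\bar\rho).
\label{mix}
\end{equation}

To find $S(\bar\rho)$ we compare \eref{rad} with the quadratic model
\begin{equation}
H_F(t)=\sqrt\gamma\,\big[l^\dagger(t)\,d+r^\dagger(t)\,d^\dagger+{\rm h.c.}\big],
\end{equation}
in which $l$, $r$ and $d$ are fermions and the level $d$ is occupied in $\ket c$. In both models the allowed emission records are the alternating ones. A record with $m$ emissions has an amplitude of modulus $\gamma^{m/2}\rme^{-\gamma T/2}$.

The amplitudes of the two models differ only by the sign needed to reorder the fermions, and this sign is fixed by the initial state, $N_l$ and $N_r$. For a given initial level, $N_r$ and the final level determine $N_l$. The sign therefore cancels when $r$ and the atom are traced out. So $\rho_c$ and $\rho_s$ have the same matrix elements between ordered emission times in both models, and the same is true of $\bar\rho$.

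In the fermionic model $\bar\rho$ is Gaussian. The level $d$ is emptied and filled at equal rates $\gamma$, and it starts in its stationary state $\aver{d^\dagger d}=1/2$. Its correlation function is then $\aver{d^\dagger(t)d(t')}=\frac12\rme^{-\gamma|t-t'|}$. The outgoing field is $l_{\rm in}-\rmi\sqrt\gamma\,d$, and $l_{\rm in}$ annihilates the initial state, so
\begin{equation}
\aver{l^\dagger(t)\,l(t')}=\frac\gamma2\,\rme^{-\gamma|t-t'|}.
\label{kernel}
\end{equation}
Anomalous averages vanish because $N_l-N_r+d^\dagger d$ is conserved.

An eigenfunction $\phi$ of the kernel \eref{kernel} on $[0,T]$ with eigenvalue $1/(1+y^2)$ obeys $\phi''=-\gamma^2y^2\phi$, with $\phi'(0)=\gamma\phi(0)$ and $\phi'(T)=-\gamma\phi(T)$. The allowed values $y_j>0$ are therefore given by
\begin{equation}
\mathcal N(y_j)=j\quad(j=1,2,\dots),\qquad
\mathcal N(y)=\frac{\gamma Ty+2\arctan y}{\pi}.
\end{equation}
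The entropy of a Gaussian fermionic state is the sum of the binary entropies of these eigenvalues \cite{Peschel}:
\begin{equation}
S(\bar\rho)=\sum_jF(y_j),\qquad F(y)=\ln\left(1+y^{-2}\right)+\frac{\ln y^2}{1+y^2}.
\end{equation}

The function $F$ has a single maximum, of height $\ln2$. The sum thus differs from $\int_0^\infty F\,\rmd\mathcal N$ by at most $\ln2$. The arctangent contributes between $0$ and $\ln2$ to this integral. Finally $\int_0^\infty F\,\rmd y=\pi$, because the first term of $F$ integrates to $\pi$ and the second is odd under $y\to1/y$ in the integral. With \eref{mix} we obtain, for every $T$,
\begin{equation}
\big|S_l(T)-\gamma T\big|\le3\ln2 .
\label{SL}
\end{equation}

\paragraph{Insertion in a wave packet}
A real atom is in a superposition of trajectories. Suppose that a projective measurement within one half has outcome probabilities $P_i$ and leaves the entanglement $S_i$. Concavity and the mixing inequality, applied to the other half, give
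\begin{equation}
\sum_iP_iS_i\;\le\;S\;\le\;\sum_iP_iS_i-\sum_iP_i\ln P_i .
\label{meas}
\end{equation}
The same bounds hold when both halves are measured in turn.

Whatever the atom emits beyond a distance $v_ct$ cannot reach the origin in time. We may therefore record its arrival time and its approximate momentum at that distance. By stationary phase, each outcome selects one trajectory. The number of outcomes is polynomial in $t$, so the last term of \eref{meas} is $\Or(\ln t)$.

For a packet centred at momentum $k$, equations \eref{rate}, \eref{T} and \eref{SL} now give
\begin{equation}
\Delta S(t)=\frac{\gamma v_s}{v}\,t\,[1+o(1)]+\Or(\ln t),\qquad
\gamma v_s=\frac n2\,U_{12}(U-U_{12}).
\label{lin}
\end{equation}
This is the result \eref{main2}. The linear term dominates, and the derivation applies, in the window
\begin{equation}
\lambda^{-4}\ln(1/\lambda)\ll Jt\ll\lambda^{-7}.
\label{window}
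\end{equation}
Towards its end $\Delta S$ is of order $\lambda^{-3}=(J/U)^{3/2}$, although only an energy of order $J$ was injected. In particular, no bound $\Delta S\le C\ln t$ can hold with a constant that is independent of the coupling. The rate vanishes at $U_{12}=0$ and at $U_{12}=U$, so the effect requires two coupled components with spin-dependent interactions.

\paragraph{Insertion on one site}
The state $b^\dagger_{0,1}\ket0$ has squared norm $n+1$. It contains a fast atom with momentum in $\rmd k$ with probability $\rmd k/[2\pi(n+1)]$. By \eref{meas}, we have to average \eref{lin} with this weight.

The average of $1/|v|$ diverges logarithmically at the band edges. According to \eref{slow}, the divergence is cut off at $|\sin k|\sim k_0=(t/t_*)^{1/4}$, and $k_0\gg1/\xi$ in the window \eref{window}. The momenta beyond the cutoff give
\begin{equation}
\int_{|\sin k|>k_0}\frac{\rmd k}{2\pi}\,\frac1{2J|\sin k|}=\frac{\ln(1/k_0)+\Or(1)}{\pi J}.
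\end{equation}
An atom that slows from $k$ to $k'$ performs $(4J^2/v_s\Omega)\int_{k'}^k\sin^2\!\kappa\,\rmd\kappa$ flips. Atoms within the cutoff thus perform of order $J^2k_0^3/v_s\Omega$ relevant flips at most, and their weight is of order $k_0$. They contribute $\Or(\gamma v_st/J)$, which changes only the constant next to the logarithm. Hence
\begin{equation}
\Delta S_{\rm ins}(t)\simeq\frac{n}{n+1}\,\frac{U_{12}(U-U_{12})}{8\pi J}\;t\left[\ln\frac{t_*}{t}+\Or(1)\right].
\label{ins}
\end{equation}

\paragraph{Removal}
The state $b_{0,1}\ket0$ contains a fast atom only if the removed atom belonged to a virtual pair with momenta $\pm k$. The probability for this is $n_k\,\rmd k/2\pi n$, where Bogoliubov theory gives
\begin{equation}
n_k\simeq\frac{(U^2+U_{12}^2)\,n^2}{4\epsilon_k^2}\sim\frac{\lambda^4}{k^4}\qquad(k\xi\gg1).
\end{equation}
The number of relevant flips is of order $k^3/\lambda^3$ for $k<k_0$. For $k>k_0$ it is of order $k_0^4/(\lambda^3k)$, away from the band top, which has negligible weight. The radiation therefore contributes an entropy of order
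\begin{equation}
\int_{1/\xi}^{k_0}\rmd k\,\frac{\lambda^4}{k^4}\,\frac{k^3}{\lambda^3}
+\int_{k_0}^{1}\rmd k\,\frac{\lambda^4}{k^4}\,\frac{k_0^4}{\lambda^3k}
\sim\lambda\ln(k_0\xi).
\label{rem}
\end{equation}

At momenta $k\lesssim1/\xi$, both operators act as coherent displacements at the harmonic level. The mean number of phonons that they create with wavelengths below $v_ct$ is $\Or(\lambda\ln t)$. At cubic order each of these can decay only a bounded number of times, and each decay adds at most $\Or(\ln t)$. In the window \eref{window}, removal therefore produces nothing beyond the $\Or(\ln t)$ accuracy of our calculation.

Equations \eref{ins} and \eref{rem} explain why the two operations differ at long times. Insertion creates, with a probability of order one, a fast atom that acts as a self-propelled source of entangled spin phonons. Removal almost never does. A matrix product state needs a bond dimension exponential in the entropy, so throughout the window \eref{window} insertion is exponentially more expensive to simulate than removal.

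The doublet \eref{doublet} was obtained for all $K_s>1$, but the entropy only for large $K_s$. Since \eref{Heff} has a single time scale, any linear growth at general $K_s$ must have the form \eref{lin} multiplied by a universal function of $K_s$. We have shown that this function tends to one as $K_s\to\infty$. We have not determined it elsewhere.

\appendix
\section{Decay rates from the microscopic vertex}

As a check on the reduction of section \ref{sec:approx}, we derive \eref{rate} directly from \eref{H}. Phase fluctuations are small on the scale of the emitted wavelength, so the Bogoliubov expansion applies although there is no true condensate \cite{Mora}.

With $c=(b_1+b_2)/\sqrt2$, $s=(b_1-b_2)/\sqrt2$ and $U_\pm=U\pm U_{12}$, the interaction on one site is
\begin{equation}
\frac{U_+}4\left(c^{\dagger2}c^2+s^{\dagger2}s^2\right)
+\frac{U_-}4\left(c^{\dagger2}s^2+s^{\dagger2}c^2\right)+U\,c^\dagger c\,s^\dagger s .
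\end{equation}
We shift $c\to\sqrt{2n}+c$. The quadratic terms give the branches $\omega_{c,s}(k)=[\epsilon_k(\epsilon_k+2U_\pm n)]^{1/2}$, which are separated by $2U_{12}n$ at large $k$. The cubic terms that contain $s$ are
\begin{equation}
\sqrt{2n}\left[\frac{U_-}2\left(c^\dagger s^2+s^{\dagger2}c\right)+U\left(c+c^\dagger\right)s^\dagger s\right].
\end{equation}

The fast legs of this vertex are bare atoms. For the slow leg we write $s_q=X_qa_q-Y_qa^\dagger_{-q}$, where $X_q\pm Y_q=[\omega_s(q)/\epsilon_q]^{\pm1/2}$. The amplitudes for emitting a spin phonon are
\begin{equation}
M_{c\to s}=\sqrt{2n}\,(U_-X_q-UY_q),\qquad
M_{s\to c}=\sqrt{2n}\,(UX_q-U_-Y_q).
\end{equation}
For $|q|\xi\ll1$ one has $X_q\simeq Y_q\simeq(v_s/4J|q|)^{1/2}$, so both amplitudes have $|M|^2=nU_{12}^2v_s/2J|q|$. Energy conservation fixes $|q|=2U_{12}n/v$. The golden rule then gives
\begin{equation}
\gamma=\frac{|M|^2}{v}=\frac{U_{12}\,v_s}{4J}
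\end{equation}
for both processes, in agreement with \eref{rate}.

In a single-species gas the only cubic channel requires $\omega(k)=\omega(k-q)+\omega(q)$. For a fast atom away from the zone boundary this has no solution other than $q=0$ and $q=k$. There is no second level to which the atom could flip, and the radiation of section \ref{sec:rad} is absent.

\end{document}
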